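\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Diophantine Approximation along Random Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
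We show that for $100\%$ of pairs of endomorphisms of $\PP^N$ over $\QQ$, the expected canonical heights of all proper subvarieties are bounded below by a positive constant. For any finite set of maps with such a height gap, we prove unconditionally that almost every orbit meets each proper subvariety finitely often, and satisfies strong forms of the bounds on local heights and greatest common divisors predicted by Vojta's conjecture. Finally, on the projective line, we prove without the $abc$-conjecture that almost all Zsigmondy sets are finite, for a broad class of random systems of large entropy.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is expected about the arithmetic of an orbit is known only conditionally. For a general endomorphism of $\PP^N$ with $N\geq2$, Vojta's conjecture is used to show that the coordinates of an orbit have comparable size and small common factors. Even on $\PP^1$, the $abc$-conjecture is used to show that the terms of a general orbit have primitive prime divisors.

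Healey and Hindes \cite{HH}, following Kawaguchi \cite{Kawaguchi}, developed canonical heights for orbits in which the map applied at each step is chosen at random, and they extended the conditional theorem on primitive divisors to that setting. In this paper, we show that the randomness itself can take the place of these conjectures.

\begin{example}\label{eg:coin}
Let $f$ and $g$ be endomorphisms of $\PP^N$ over $\QQ$, with $N\geq2$. Starting from a point of $\PP^N(\QQ)$, apply $f$ or $g$ according to the tosses of a fair coin, and write the $n$th point as $[a_0(n):\dots:a_N(n)]$ with coprime integer coordinates. We will show that for $100\%$ of pairs $(f,g)$ and for \emph{every} starting point,
\[\frac{\log|a_i(n)|}{\log|a_j(n)|}\longrightarrow1\qquad\text{and}\qquad\frac{\log\gcd(a_i(n),a_j(n))}{\log|a_i(n)|}\longrightarrow0\qquad(i\neq j)\]
with probability one.
\end{example}

We use the notation of \cite{HH}. Let $S$ be a finite set of endomorphisms of $\PP^N$ over $\Qbar$, each of degree at least $2$, and let $\nu_1$ be a strictly positive probability measure on $S$. We write $\Phi_{S,n}=S^n$ for the set of \emph{words} of length $n$ and $\Phi_S$ for the set of infinite sequences, with product measures $\nu_n$ and $\nu$. For $\gamma=(\theta_i)_{i\geq1}\in\Phi_S$, put
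\[\gamma_n\cdot P=(\theta_n\circ\dots\circ\theta_1)(P),\qquad \deg(\gamma_n)=\prod_{i=1}^n\deg(\theta_i),\qquad \Orb_\gamma(P)=\{\gamma_n\cdot P:n\geq1\}.\]
If $h$ is the absolute Weil height, then the canonical height of $\gamma$ is
\[\hat h_\gamma(P)=\lim_{n\to\infty}\frac{h(\gamma_n\cdot P)}{\deg(\gamma_n)}.\]

By \cite[Corollary 1.4]{HH}, the expected value of $\hat h_\gamma(P)$ vanishes exactly when $P$ lies in a finite $S$-stable set. We need a version of this expected height for subvarieties, which are irreducible and defined over $\Qbar$ unless stated otherwise. Let
\[\hat\mu_\gamma(Z):=\inf\big\{t\,:\,\{P\in Z(\Qbar):\hat h_\gamma(P)\leq t\}\text{ is Zariski dense in }Z\big\}\]
be the essential minimum of $\hat h_\gamma$ on $Z$. For the constant sequence $(f,f,\dots)$, we write $\hat h_f$ and $\hat\mu_f$.

\begin{definition}
The set $S$ has a \textbf{\emph{height gap}} if
\[\inf_{Z\subsetneq\PP^N}\;\int_{\Phi_S}\hat\mu_\gamma(Z)\,d\nu>0,\]
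where $Z$ ranges over all proper subvarieties, including points.
\end{definition}

This property does not depend on $\nu_1$; see (\ref{eq:gap}) below. Our first result is that two typical maps already have it.

\begin{theorem}\label{thm:gap}
Fix $N\geq1$ and $d,d'\geq2$. Consider the pairs $(F,G)$ of $(N+1)$-tuples of forms in $N+1$ variables, of degrees $d$ and $d'$, with integer coefficients in $[-B,B]$. There is an integer $k_0=k_0(N,d,d')$ such that, for a proportion of these pairs tending to $1$ as $B\to\infty$, the tuples define endomorphisms $f,g$ of $\PP^N$ satisfying
\[\max_{1\leq k\leq k_0}\hat\mu_f\big(g^k(Z)\big)\geq\frac{\log B}{4d}\qquad\text{for every subvariety }Z\subsetneq\PP^N.\]
For such a pair, every finite set $S$ containing $f$ and $g$ has a height gap.
\end{theorem}

\begin{remark}
The point of Theorem \ref{thm:gap} is that neither the degree of $Z$ nor its field of definition is restricted. For a single map, Fakhruddin \cite{Fakhruddin} studied subvarieties of all degrees when the map is very general, and Gauthier and Taflin \cite{GT} studied special subvarieties of bounded degree when it is general. In dimension one, primes of bad reduction were used to separate two canonical heights in \cite{DKY}, and they play that role here too. We borrow the term \emph{height gap} from Breuillard's theorem on linear groups \cite{Breuillard}.
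\end{remark}

We now state our main result. For a closed subscheme $Y\subsetneq\PP^N$ over a number field $K$, let $\lambda_{Y,v}$ be a local height at the place $v\in M_K$, and let $h_Y=\sum_v\lambda_{Y,v}$. Thus $\lambda_{Y,v}$ measures $v$-adic proximity to $Y$, and when $Y$ has codimension at least two, $h_Y$ is a generalized logarithmic greatest common divisor.

\begin{theorem}\label{thm:main}
Suppose that $S$ has a height gap. There are constants $A,\delta>0$, depending only on $(S,\nu_1)$, such that $\nu$-almost every $\gamma$ has the following properties. For every number field $K$ over which $S$ is defined, every $P\in\PP^N(K)$, and every closed subscheme $Y\subsetneq\PP^N_K$:
\begin{enumerate}
\item[\textup{(a)}] $\hat h_\gamma(P)>0$, and $\gamma_n\cdot P\in Y$ for only finitely many $n$.
\item[\textup{(b)}] For each $v\in M_K$, we have $\lambda_{Y,v}(\gamma_n\cdot P)\leq n^A$ for all large $n$.
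\item[\textup{(c)}] If $Y$ has codimension at least two, then $h_Y(\gamma_n\cdot P)\leq h(\gamma_n\cdot P)^{1-\delta}$ for all large $n$.
\end{enumerate}
\end{theorem}

Since $h(\gamma_n\cdot P)\gg2^n$, the bound in (b) is a power of the logarithm of the height. For comparison, the bound that one derives from Vojta's conjecture for a single map is $o(h)$, in both (b) and (c).

\begin{corollary}\label{cor:integral}
Suppose that $S$ has a height gap. For almost every $\gamma$ and every $P$, the orbit $\Orb_\gamma(P)$ has finite intersection with every set of $(D,T)$-integral points, for every nonzero effective divisor $D$ and every finite set of places $T$. Moreover, the limits in Example \ref{eg:coin} hold for the pairs in Theorem \ref{thm:gap}.
\end{corollary}

\begin{remark}
For a single map, (a) corresponds to the dynamical Mordell--Lang conjecture \cite{BGT}. Statement (b) corresponds to the dynamical Lang--Siegel problem, solved on $\PP^1$ by Silverman \cite{Silverman}. In higher dimension, the general results of types (b) and (c) assume Vojta's conjecture \cite{Yasufuku,Mat1,Mat2}; see \cite{MY} for semigroups. Unconditionally, Matsuzawa has treated local heights for zero-dimensional $Y$, and for general $Y$ outside a set of $n$ of Banach density zero, under suitable hypotheses \cite{Mat1,Mat3}. His unconditional bound on greatest common divisors \cite{Mat4} does not apply to endomorphisms of $\PP^N$. Most recently, Huang and Xie \cite{HX} excluded long runs of consecutive integral points in dense orbits on $\PP^2$, and obtained finiteness for certain invariant divisors.
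\end{remark}

Finally, we return to the application considered in \cite{HH}. Let $N=1$, and let $S$ and $P$ be defined over a number field $K$. A finite place $v$ is a \emph{primitive prime divisor} of $\gamma_n\cdot P$ if $v(\gamma_n\cdot P)>0$ and $v(\gamma_m\cdot P)\leq0$ for $1\leq m<n$. The \emph{Zsigmondy set} $\mathcal Z(\gamma,P)$ consists of the $n$ for which there is no such place. Assuming the $abc$-conjecture and conditions on the zeros of the maps, \cite[Theorem 1.8]{HH} shows that this set is finite, extending \cite{GNT}. The unconditional theorems for one map concern special configurations, such as a preperiodic target \cite{IS} or the critical orbit of $x^d+c$ \cite{Krieger}.

We call $S$ \emph{separated} if $\hat h_\gamma\neq\hat h_{\gamma'}$, as functions on $\PP^1(\Qbar)$, whenever $\gamma$ and $\gamma'$ have different first terms. Define the entropy and the mean logarithmic degree by
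\[H:=-\sum_{\phi\in S}\nu_1(\phi)\log\nu_1(\phi)\qquad\text{and}\qquad\chi:=\sum_{\phi\in S}\nu_1(\phi)\log\deg(\phi).\]

\begin{theorem}\label{thm:zsig}
Let $S$ be a finite set of rational maps of degree at least $2$ over a number field $K$, and suppose that:
\begin{enumerate}
\item[\textup{(1)}] $S$ is separated, and no nonempty word fixes $0$,
\item[\textup{(2)}] $H>2\chi$.
\end{enumerate}
Then for almost every $\gamma$, the set $\mathcal Z(\gamma,P)$ is finite for all $P\in\PP^1(K)$ such that $\Orb_\gamma(P)$ is infinite and does not contain $0$.
\end{theorem}

\begin{remark}
Any set of monic centered polynomials of a common degree is separated, and so is a general set of quadratic rational maps; see Remark \ref{rem:separated}. For $s$ equally likely maps of degree $d$, condition (2) says that $s>d^2$. For example, Theorem \ref{thm:zsig} applies to $S=\{x^2+1,x^2+2,\dots,x^2+5\}$ and every $P\in\QQ$. We do not know how to remove (2). Thus, unlike Theorem \ref{thm:main}, this result does not reach two maps and a fair coin. Neither theorem settles the corresponding problem for a single map.
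\end{remark}

\section{Expected Canonical Heights of Subvarieties}\label{sec:gap}

Let $\gamma\setminus\gamma_n$ denote $\gamma$ with its first $n$ terms removed. By \cite[Lemma 2.2 and Remark 2.3]{HH}, there is a constant $C_S$ such that
\begin{equation}\label{eq:basic}
|\hat h_\gamma-h|\leq C_S\qquad\text{and}\qquad\hat h_{\gamma\setminus\gamma_n}(\gamma_n\cdot P)=\deg(\gamma_n)\,\hat h_\gamma(P).
\end{equation}
Let $\mu(Z)$ be the essential minimum of $h$ on $Z$. The map $Z\to\gamma_n\cdot Z$ is finite and surjective, so (\ref{eq:basic}) gives
\begin{equation}\label{eq:basicZ}
|\hat\mu_\gamma(Z)-\mu(Z)|\leq C_S\qquad\text{and}\qquad\hat\mu_{\gamma\setminus\gamma_n}(\gamma_n\cdot Z)=\deg(\gamma_n)\,\hat\mu_\gamma(Z).
\end{equation}
In particular, altering $\gamma$ after its $n$th term changes $\hat\mu_\gamma(Z)$ by at most $2^{1-n}C_S$. Since $\hat\mu_\gamma(Z)\geq0$ and $\nu_1$ is strictly positive, $S$ has a height gap if and only if
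\begin{equation}\label{eq:gap}
\inf_{Z\subsetneq\PP^N}\;\sup_{\gamma\in\Phi_S}\hat\mu_\gamma(Z)>0.
\end{equation}

The idea behind Theorem \ref{thm:gap} is as follows. A map $f$ with large coefficients increases heights unless there is cancellation at the primes dividing its resultant. For cancellation to occur on a dense subset of $Z$, the reductions of $Z$ must pass through the base points of the reductions of $f$ with high multiplicity. The next lemma shows that this cannot happen for all of the $g^k(Z)$. Let $\mathcal A_d$ be the affine space over $\ZZ$ of $(N+1)$-tuples of forms of degree $d$.

\begin{lemma}\label{lem:seshadri}
Let $d\geq2$ and $\epsilon>0$. There are a finite nonempty set $\mathcal K$ of positive integers and a nonempty open subscheme $U\subset\mathcal A_d\times\PP^N_\ZZ$ such that every geometric point $(G,q)$ of $U$, in any characteristic, has the following properties:
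\begin{enumerate}
\item[\textup{(1)}] $G$ defines an endomorphism $g$, and $g^k$ is \'etale above $q$ for all $k\in\mathcal K$.
\item[\textup{(2)}] Every effective cycle $Z$ of pure dimension $r<N$ satisfies
\[\frac1{\#\mathcal K}\sum_{k\in\mathcal K}d^{-kr}\sum_{g^k(x)=q}\mult_x(Z)\leq\epsilon\deg(Z).\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Z$ is a subvariety. For a set $\mathcal K$ of $m$ positive integers, let $U_{\mathcal K}$ be the nonempty open subscheme on which (1) holds and the fibers $g^{-k}(q)$, $k\in\mathcal K$, are pairwise disjoint. If $r=0$, then the left side of (2) is at most $1/m$ on $U_{\mathcal K}$. This settles the case $N=1$, so assume that $N\geq2$.

Blowing up these fibers gives a smooth projective family over $U_{\mathcal K}$. Let $L$ be the pullback of the hyperplane class, let $E_x$ be the exceptional divisor over $x$, and let $E^{(k)}=\sum_{g^k(x)=q}E_x$. We claim that there is $c=c(N,d)>0$ such that, for each large $m$ and a suitable $\mathcal K$ with $m$ elements,
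\begin{equation}\label{eq:nef}
L-c\,m^{-1/N}\sum_{k\in\mathcal K}d^{-k}E^{(k)}\quad\text{is nef on the geometric generic fiber.}
\end{equation}
Granting this, choose a rational $a$ with $cm^{-1/N}/2\leq a<cm^{-1/N}<1$. The class $L-a\sum d^{-k}E^{(k)}$ lies strictly between the nef class (\ref{eq:nef}) and an ample class of the same shape with a very small coefficient. It is therefore ample on the generic fiber, and hence on all fibers over a nonempty open $U\subset U_{\mathcal K}$. For $1\leq r<N$, intersecting its $r$th power with the strict transform of $Z$ gives
\[\deg(Z)\geq a^r\sum_{k\in\mathcal K}d^{-kr}\sum_{g^k(x)=q}\mult_x(Z).\]
The left side of (2) is then at most $\deg(Z)/(ma^{N-1})\ll m^{-1/N}\deg(Z)$, and the lemma follows by taking $m$ large.

To prove (\ref{eq:nef}), we apply the ball-packing method for Seshadri constants (see \cite[\S\S5.1, 5.3]{Lazarsfeld}) to a Latt\`es map, and then average over monodromy. Let $\mathcal E=\CC/\ZZ[\sqrt{-d}]$, and let
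\[\pi:\mathcal E^N\longrightarrow\mathcal E^N/(\{\pm1\}^N\rtimes\mathfrak S_N)=\Sym^N\PP^1=\PP^N.\]
Multiplication by $\sqrt{-d}$ commutes with the group, so it descends to an endomorphism $g$ of degree $d$. The flat K\"ahler form in the class of $\pi^*\mathcal O(1)$ descends to a closed positive current $\omega$ in the hyperplane class, with continuous potentials and with $g^*\omega=d\omega$. The probability measure $\omega^N$ is the image of Haar measure and is $g$-invariant.

Fix a non-periodic point $q$ outside the branch locus of $\pi$. All iterates of $g$ are \'etale over the complement of this locus. In flat coordinates $z$ centered at $q$, we have $\omega=dd^c|z|^2$. Choose a coordinate ball $\mathbb B$ about $q$ of measure $1/(4m)$, so that its radius $\rho$ satisfies $\rho^2\asymp m^{-1/N}$. The set $g^{-k}(\mathbb B)$ is a disjoint union of balls centered at the points of $g^{-k}(q)$. As $k\to\infty$, their diameters tend to zero and their centers equidistribute with respect to $\omega^N$. Both facts are immediate on $\mathcal E^N$, where the centers lift to cosets of the kernel of $(\sqrt{-d})^k$.

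We may therefore choose $\mathcal K=\{k_1<\dots<k_m\}$ inductively, so that at least half of the balls in $g^{-k_i}(\mathbb B)$ miss the closed set $\bigcup_{l<i}g^{-k_l}(\overline{\mathbb B})$, which has measure at most $1/4$. Call these balls and their centers \emph{selected}. The selected balls are pairwise disjoint.

Let $\xi$ be a fixed cutoff function, compactly supported in the unit ball and equal to $1$ near the origin. If $b$ is a sufficiently small fixed multiple of $\rho^2$, then
\[\psi(z)=b\,\xi(z/\rho)\log|z/\rho|\]
satisfies $\omega+dd^c\psi\geq0$. Define $\Psi=d^{-k}\psi\circ g^k$ on each selected ball of level $k$, and $\Psi=0$ elsewhere. Since $g^*\omega=d\omega$, the current $\omega+dd^c\Psi$ is positive. Its potentials are continuous away from the selected points, and have a logarithmic pole of coefficient $bd^{-k(x)}$ at a selected point $x$ of level $k(x)$. Restricting this current to the normalization of a curve $C\subset\PP^N$ gives
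\[\deg(C)\geq b\sum_{x\text{ selected}}d^{-k(x)}\mult_x(C).\]
Thus $L-b\sum_{x\text{ selected}}d^{-k(x)}E_x$ is nef on this one fiber.

On a connected finite \'etale cover of $(U_{\mathcal K})_\CC$, all the blown-up points extend to sections. Since ampleness is an open condition, the corresponding class is nef on the geometric generic fiber. The absolute Galois group of the function field of $(U_{\mathcal K})_\CC$ preserves nefness. It acts transitively on the generic fiber $g^{-k}(q)$ for each $k$, because the variety of triples $(G,q,x)$ with $g^k(x)=q$ is open in $\mathcal A_d\times\PP^N$ through the coordinates $(G,x)$, and so is irreducible. Averaging over the conjugates, we find that $L-b\sum_k\sigma_kd^{-k}E^{(k)}$ is nef, where $\sigma_k\geq1/2$ is the proportion of selected points of level $k$. Decreasing each $\sigma_k$ to $1/2$ preserves nefness. Since $b\asymp m^{-1/N}$, this proves (\ref{eq:nef}).
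\end{proof}

We will use three standard facts about the resultant \cite{Jouanolou}. It is absolutely irreducible; $\Res(F)$ lies in the ideal sheaf on $\PP^N_\ZZ$ generated by the coordinates of $F$; and the resultant of an iterate $F^j$ is, up to sign, a power of $\Res(F)$ whose exponent depends only on $N,d,j$. We also use Ekedahl's sieve \cite{Ekedahl}: if $\mathcal W\subset\mathbb A^n_\ZZ$ is closed and $\mathcal W_\QQ$ has codimension at least two, then the upper density of the integer points that reduce into $\mathcal W$ modulo some prime $p>M$ tends to zero as $M\to\infty$.

\begin{proof}[(Proof of Theorem \ref{thm:gap})]
\emph{Step 1: the sieve.} By the usual height estimates for morphisms, there is $C_1=C_1(N,d)$ such that $|\hat h_f-h|\leq C_1\log B$ whenever $B\geq2$ and $\Res(F)\neq0$. Fix $j\geq1$ such that $\Delta:=d^j\geq4dC_1$. Constants implied by $\ll$ in this proof depend only on $N$ and $d$. Let $\epsilon=\epsilon(N,d)>0$ be small, take $\mathcal K$ and $U$ from Lemma \ref{lem:seshadri} in degree $d'$, and put $k_0=\max\mathcal K$.

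In $\mathcal A_d\times\mathcal A_{d'}\times\PP^N$, consider the triples $(F,G,q)$ with $F^j(q)=0$ for which either $q$ is a non-isolated zero of $F^j$ or $(G,q)\notin U$. They form a closed set, whose image $\mathcal W\subset\mathcal A_d\times\mathcal A_{d'}$ is closed and lies in the hypersurface $\Res(F)=0$. Over $\Qbar$, it is not the whole hypersurface. Indeed, every iterate of $F=(x_1^d,x_1^d,x_2^d,\dots,x_N^d)$ has the single zero $[1:0:\dots:0]$, and given $(G,q)\in U(\Qbar)$, we can conjugate $F$ to move this zero to $q$. Hence $\mathcal W_\QQ$ has codimension at least two.

Let $\eta>0$. We can choose $c_0>0$, then $M$, and then $M'$, so that for large $B$ a proportion at least $1-\eta$ of the pairs satisfy:
\begin{enumerate}
\item[(i)] $\Res(G)\neq0$, and $\|F(x)\|\geq c_0B\|x\|^d$ for all $x\in\CC^{N+1}$, in the maximum norm,
\item[(ii)] $(F,G)$ does not reduce into $\mathcal W$ modulo any prime $p>M$,
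\item[(iii)] $v_p(\Res(F))\leq M'$ for all $p\leq M$.
\end{enumerate}
Here (ii) comes from the sieve, while (i) and (iii) only use that the zero locus of the resultant has real and $p$-adic measure zero. Since $\eta$ is arbitrary, it suffices to prove the required inequality for these pairs when $B$ is large in terms of $\eta$.

Let $\mathcal P$ be the set of primes $p>M$ dividing $\Res(F)$. For $p\in\mathcal P$, let $t_p=v_p(\Res(F^j))$, and let $Q_p\subset\PP^N(\overline{\mathbb F}_p)$ be the zero set of $F^j$. Then
\begin{equation}\label{eq:ressize}
\sum_{p\in\mathcal P}t_p\log p\ll\log B.
\end{equation}
By (ii), the nonempty set $Q_p$ is finite and $(G,q)\in U$ for all $q\in Q_p$. In particular, $g$ has good reduction at $p$. By B\'ezout's theorem, the zero scheme of $F^j$ modulo $p$ has length at most $\Delta^N$.

\emph{Step 2: a lower bound for $\hat h_f$.} For a number field $K$, let $n_v=[K_v:\QQ_v]/[K:\QQ]$, and let $\|\cdot\|_v$ be the maximum norm. For $x\in\PP^N(K)$, define
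\[u(x)=\sum_{p\in\mathcal P}\sum_{v\mid p}n_v\log\frac{\|x\|_v^\Delta}{\|F^j(x)\|_v}\geq0.\]
We have $h(f^j(x))-\Delta h(x)=\sum_vn_v\log(\|F^j(x)\|_v/\|x\|_v^\Delta)$. By (i), the archimedean places contribute at least $d^{j-1}\log(c_0B)$ to this sum. By (iii), the places above primes $p\leq M$ contribute $O_\eta(1)$. The remaining places contribute $-u(x)$. Dividing by $\Delta$ and using $\hat h_f(x)=\hat h_f(f^j(x))/\Delta$, we obtain
\begin{equation}\label{eq:lower}
\hat h_f(x)\geq h(x)+\frac{\log B}{d}-\frac{C_1\log B}{\Delta}-\frac{u(x)}\Delta-O_\eta(1)\geq h(x)+\frac{\log B}{2d}-u(x).
\end{equation}

\emph{Step 3: the choice of $k$.} Let $Z$ have dimension $r<N$. We replace $Z$ by the union of its Galois conjugates, an irreducible variety over $\QQ$, and put $Z_k=g^k(Z)$. Let $Z_p$ and $Z_{k,p}$ be the cycles over $\overline{\mathbb F}_p$ obtained by reduction, and let
\[m_{k,p}=\frac1{\deg(Z_k)}\sum_{q\in Q_p}\mult_q(Z_{k,p}).\]
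The cycle $g^k_*Z$ is a multiple of $Z_k$ and has degree $(d')^{kr}\deg(Z)$. Moreover, reduction commutes with pushforward, and $g^k$ is \'etale above $Q_p$ when $k\in\mathcal K$. The projection formula for multiplicities \cite[Example 4.3.6]{Fulton} therefore gives
\[m_{k,p}=\frac{1}{(d')^{kr}\deg(Z)}\sum_{q\in Q_p}\;\sum_{g^k(x)=q}\mult_x(Z_p).\]
By Lemma \ref{lem:seshadri}, the average of $m_{k,p}$ over $k\in\mathcal K$ is at most $\epsilon\Delta^N$. In view of (\ref{eq:ressize}), we can fix $k\in\mathcal K$ such that
\begin{equation}\label{eq:choicek}
\sum_{p\in\mathcal P}m_{k,p}\,t_p\log p\ll\epsilon\log B.
\end{equation}

\emph{Step 4: an auxiliary form.} Let $\mathcal X$ be the closure of $Z_k$ in $\PP^N_\ZZ$, and let $I\subset\mathcal O_{\mathcal X}$ be the ideal sheaf generated by the coordinates of $F^j$. For $n\geq1$, let $\Gamma_{n,p}$ be the direct sum of the stalks of $\mathcal O_{\mathcal X}(n)/I^n\mathcal O_{\mathcal X}(n)$ at the points above $p$. This finite group is killed by $p^{nt_p}$, so that $\#\Gamma_{n,p}\leq(\#\Gamma_{n,p}/p\Gamma_{n,p})^{nt_p}$. On the geometric fiber at $p$, the ideal $I$ contains the $\Delta^N$th power of the maximal ideal at each $q\in Q_p$. Hence the definition of the Hilbert--Samuel multiplicity gives
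\[\dim_{\mathbb F_p}\Gamma_{n,p}/p\Gamma_{n,p}\leq\big(m_{k,p}\deg(Z_k)+o(1)\big)\frac{(\Delta^Nn)^r}{r!}\qquad(n\to\infty).\]
On the other hand, there are $R_n=(\deg(Z_k)+o(1))n^r/r!$ monomials of degree $n$ that are linearly independent on $Z_k$. Put $\Gamma_n=\bigoplus_{p\in\mathcal P}\Gamma_{n,p}$. By the pigeonhole principle, some nonzero integer combination $\Theta$ of these monomials, with coefficients of absolute value at most $(\#\Gamma_n)^{1/R_n}$, maps to zero in $\Gamma_n$. By (\ref{eq:choicek}), the sum $\|\Theta\|$ of the absolute values of its coefficients satisfies
\[\log\|\Theta\|\ll n\epsilon\log B\]
for large $n$. We choose $\epsilon$ so that this gives $\log\|\Theta\|\leq n(\log B)/(4d)$.

The form $\Theta$ does not vanish identically on any geometric component of $Z_k$. If $x\in Z_k(K)$ and $v\mid p\in\mathcal P$, then $x$ extends to a $v$-adic integral point of $\mathcal X$, and so
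\[\frac{|\Theta(x)|_v}{\|x\|_v^n}\leq\left(\frac{\|F^j(x)\|_v}{\|x\|_v^\Delta}\right)^{n}.\]
When $\Theta(x)\neq0$, the product formula now gives $0\leq nh(x)+\log\|\Theta\|-nu(x)$. Thus $u(x)\leq h(x)+(\log B)/(4d)$ on a dense open subset of $Z_k$, and there (\ref{eq:lower}) yields $\hat h_f(x)\geq(\log B)/(4d)$. This proves the inequality in the theorem.

Finally, if $\gamma$ consists of $k$ copies of $g$ followed by copies of $f$, then $\hat\mu_\gamma(Z)=(d')^{-k}\hat\mu_f(g^k(Z))$ for every subvariety $Z$. Hence (\ref{eq:gap}) holds for every $S$ containing $f$ and $g$.
\end{proof}

\section{Escape from Subvarieties}\label{sec:escape}

In this section and the next, we assume that $S$ has a height gap. Our goal here is to show that a random orbit is very unlikely to land on any hypersurface of moderate degree and height. We first check that the heights of subvarieties grow.

\begin{lemma}\label{lem:growth}
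There are $C_2,\kappa_0>0$ such that, for all subvarieties $Z\subsetneq\PP^N$ and all $n\geq1$,
\[\nu\big(\mu(\gamma_n\cdot Z)<2^{n/2}\big)\leq C_2e^{-\kappa_0n}.\]
\end{lemma}

\begin{proof}
Call a subvariety \emph{high} if its essential minimum $\mu$ is at least $2C_S+1$. By (\ref{eq:basicZ}) and (\ref{eq:gap}), there is an $\ell$ such that each proper subvariety is sent to a high one by some word of length $\ell$. If $\gamma_m\cdot Z$ is high and $n\geq m$, then (\ref{eq:basicZ}) gives
\[\mu(\gamma_n\cdot Z)\geq2^{n-m}(C_S+1)-C_S\geq2^{n-m}.\]
So the event in the lemma requires that $\gamma_{i\ell}\cdot Z$ is not high for any $i\leq n/(2\ell)$. This has probability at most $(1-\min_\phi\nu_1(\phi)^\ell)^{\lfloor n/(2\ell)\rfloor}$.
\end{proof}

Next we fix some notation for forms. For a nonzero form $G$ over a number field $K$, let $\|G\|_v$ be the sum of the absolute values of its coefficients if $v$ is archimedean, and their maximum otherwise. Put $h(G)=\sum_vn_v\log\|G\|_v\geq0$. Fix a lift $\tilde\phi$ of each $\phi\in S$ to a tuple of forms, and let $\tilde w$ be the resulting lift of a word $w$. The norm of a tuple is the largest norm of its coordinates. Then
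\begin{equation}\label{eq:lifts}
\|G\circ\tilde w\|_v\leq\|G\|_v\|\tilde w\|_v^{\deg(G)}\qquad\text{and}\qquad\log\|\tilde w\|_v\leq\deg(w)\max_{\phi\in S}\log^+\|\tilde\phi\|_v.
\end{equation}

We say that a closed subset $X\subset\PP^N$ has \emph{complexity at most} $R$, where $R\geq2$, if it is the common zero set of some forms over $\Qbar$ of degree and height at most $R$. The number of forms is not restricted. By (\ref{eq:lifts}), there is $C_3=C_3(S)\geq2$ such that $w^{-1}(X)$ then has complexity at most $C_3^jR$, for all $w\in\Phi_{S,j}$.

\begin{lemma}\label{lem:bezout}
There is $C_0=C_0(N)\geq1$ such that if $X$ has complexity at most $R$, then each irreducible component $Z$ of $X$ has complexity at most $R^{C_0}$ and satisfies $\mu(Z)\leq R^{C_0}$.
\end{lemma}

\begin{proof}
Let $h_{\rm FS}$ be the Fubini--Study height of cycles, which is nonnegative on effective cycles. We can reach $Z$ from $\PP^N$ in at most $N$ steps, each replacing a variety $V$ by a component of its proper intersection with one of the given hypersurfaces $G=0$. The arithmetic B\'ezout inequality \cite{BGS} states that
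\[h_{\rm FS}(V\cdot\operatorname{div}G)\leq\deg(G)h_{\rm FS}(V)+\deg(V)h(G).\]
Hence $\deg(Z)\leq R^N$ and $h_{\rm FS}(Z)\ll_NR^N$. The Chow form of $Z$ has height $h_{\rm FS}(Z)+O_N(\deg Z)$, and it provides set-theoretic equations for $Z$ of degree $\ll_N\deg(Z)$ and height $\ll_Nh_{\rm FS}(Z)+\deg(Z)$. Finally, Zhang's inequality on successive minima \cite[Theorem 5.2]{Zhang} gives $\mu(Z)\leq h_{\rm FS}(Z)/\deg(Z)$.
\end{proof}

We now argue by induction on dimension, in the spirit of escape from subvarieties for linear groups \cite{EMO}. Here the degrees grow under pullback, and Lemma \ref{lem:growth} is what forces the dimension to drop.

\begin{proposition}\label{prop:escape}
There is $\kappa>0$ such that, for all large $n$ and uniformly in $z\in\PP^N(\Qbar)$,
\[\nu\big(\gamma_n\cdot z\text{ lies on some hypersurface of complexity at most }e^{\kappa n}\big)\leq e^{-\kappa n}.\]
\end{proposition}

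\begin{proof}
For $-1\leq r<N$, let $Y_r(R)$ be the union of all subvarieties of dimension at most $r$ and complexity at most $R$. This set need not be closed, and $Y_{-1}(R)$ is empty. Put
\[p_r(n,R)=\sup_{z\in\PP^N(\Qbar)}\nu\big(\gamma_n\cdot z\in Y_r(R)\big).\]
Let $r\geq0$, suppose that $R^{C_0}<2^{j/2}$, and let $R'=(C_3^jR)^{C_0}$. We claim that
\begin{equation}\label{eq:drop}
\nu\big(\gamma_j\cdot z\in Y_r(R)\big)\leq C_2e^{-\kappa_0j}\qquad\text{for all }z\notin Y_{r-1}(R').
\end{equation}
To see this, let $W$ be the set of $w\in\Phi_{S,j}$ with $w\cdot z\in Y_r(R)$, which we may assume is nonempty. For each $w\in W$, choose a subvariety $V_w\ni w\cdot z$ of dimension at most $r$ and complexity at most $R$. Let $Z$ be a component of $\bigcap_{w\in W}w^{-1}(V_w)$ through $z$. By Lemma \ref{lem:bezout}, $Z$ has complexity at most $R'$, so $\dim Z\geq r$ by our assumption on $z$. Since $w$ is finite, this forces $\dim Z=r$ and $w\cdot Z=V_w$ for all $w\in W$. But then $\mu(w\cdot Z)\leq R^{C_0}<2^{j/2}$ for all $w\in W$, and (\ref{eq:drop}) follows from Lemma \ref{lem:growth}.

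Conditioning on the first $n-j$ terms of $\gamma$, we deduce that
\begin{equation}\label{eq:recursion}
p_r(n,R)\leq C_2e^{-\kappa_0j}+p_{r-1}(n-j,R').
\end{equation}
Suppose inductively that $p_{r-1}(n,e^{c'n})\leq e^{-c'n}$ for some $c'>0$ and all large $n$; this is trivial when $r=0$. Choose $0<\tau<1/2$ with $C_0\tau\log C_3<c'/4$, and then $c>0$ with
\[C_0c<\min\{c'/4,\tau/4\}\qquad\text{and}\qquad c<\kappa_0\tau.\]
For $R=e^{cn}$, $j=\lfloor\tau n\rfloor$ and $n$ large, we have $R^{C_0}<2^{j/2}$ and $R'\leq e^{c'(n-j)}$. Then (\ref{eq:recursion}) gives $p_r(n,e^{cn})\leq e^{-cn}$ for large $n$, completing the induction. The proposition follows from the case $r=N-1$ and Lemma \ref{lem:bezout}, with $\kappa=c/C_0$.
\end{proof}

\section{Local Heights and Greatest Common Divisors}\label{sec:local}

Let $S$ and its lifts be defined over a number field $K$. For a nonzero form $G$ over $K$ and $x\in\PP^N(K)$, put
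\[\lambda_{G,v}(x)=n_v\log\frac{\|G\|_v\|x\|_v^{\deg(G)}}{|G(x)|_v}\in[0,\infty].\]
If $G(x)\neq0$, then $\sum_v\lambda_{G,v}(x)=\deg(G)h(x)+h(G)$ by the product formula. Moreover, for every word $w$,
\begin{equation}\label{eq:functorial}
\lambda_{G,v}(w\cdot y)\leq\lambda_{G\circ\tilde w,v}(y)+b_v(G,w),\quad\text{where}\quad b_v(G,w)=n_v\log\frac{\|G\|_v\|\tilde w\|_v^{\deg(G)}}{\|G\circ\tilde w\|_v}.
\end{equation}
By (\ref{eq:lifts}), we have $b_v(G,w)\geq0$ and $\sum_vb_v(G,w)\leq h(G)+O_S(\deg(G)\deg(w))$. We also need a standard effective form of the Nullstellensatz.

\begin{lemma}\label{lem:null}
Let $G_1,\dots,G_t$ be nonzero forms over $K$ of degree and height at most $R\geq2$, with no common zero in $\PP^N(\Qbar)$. Then there are $c_v\geq0$ with $\sum_vc_v\leq R^{O_N(1)}$ such that $\min_i\lambda_{G_i,v}(x)\leq c_v$ for all $v$ and all $x\in\PP^N(K)$. If $N=1$ and $t=2$, then we can take $\sum_vc_v\leq4R^2$.
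\end{lemma}

\begin{proof}
By Macaulay's theorem, the monomial multiples of the $G_i$ span the forms of degree $D=(N+1)\lfloor R\rfloor$. Choose a basis among them, consisting of multiples of $G_{i(1)},\dots,G_{i(M)}$, and let $\alpha\neq0$ be its determinant with respect to the monomials. Expressing each $x_l^D$ in this basis by Cramer's rule shows that we can take
\[c_v=n_v\log\Big((M!)^{\epsilon_v}|\alpha|_v^{-1}\prod_{k=1}^M\|G_{i(k)}\|_v\Big),\]
where $\epsilon_v=1$ if $v$ is archimedean and $\epsilon_v=0$ otherwise. The product formula gives $\sum_vc_v\leq\log M!+MR$, and $M\leq R^{O_N(1)}$. For two binary forms we use the Sylvester matrix instead, for which $M\leq2R$.
\end{proof}

Combining this with Proposition \ref{prop:escape} controls every place at once. In the rest of this section, $C$ denotes a constant depending only on $(S,\nu_1)$, which may change from line to line.

\begin{lemma}\label{lem:tail}
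Let $G$ be a nonconstant form over $K$. For all $j$ large in terms of $G$, there are $c_v\geq0$ with $\sum_vc_v\leq C^j$ such that
\[\nu\big(\lambda_{G,v}(\gamma_j\cdot y)>c_v\big)\leq e^{-\kappa j/2}\qquad\text{for all }y\in\PP^N(K)\text{ and }v\in M_K.\]
\end{lemma}

\begin{proof}
For large $j$, the forms $G_w=G\circ\tilde w$ with $w\in\Phi_{S,j}$ have degree and height at most $R=C^j$. By Proposition \ref{prop:escape},
\begin{equation}\label{eq:pointwise}
\nu_j\big(\{w:G_w(z)=0\}\big)\leq e^{-\kappa j}\qquad\text{for all }z\in\PP^N(\Qbar).
\end{equation}
Choose an integer $t$, independent of $j$ and $G$, with $e^{-\kappa jt/2}\leq R^{-N}$. We claim that every $W\subset\Phi_{S,j}$ with $\nu_j(W)>e^{-\kappa j/2}$ has a subset $W_0$ of at most $(N+1)t$ words whose forms have no common zero.

Indeed, the common zero set of any collection of the $G_w$ has at most $R^N$ components, by B\'ezout's theorem. Mark a point on each component, and draw $t$ words independently from $\nu_j$ conditioned on $W$. By (\ref{eq:pointwise}), the probability that all $t$ forms vanish at a given marked point is less than $R^{-N}$. So for some draw this happens at no marked point, and adjoining those forms lowers the dimension of the zero set. Starting from $\PP^N$ and repeating at most $N+1$ times proves the claim.

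Let $c_v$ be the sum of the constants of Lemma \ref{lem:null} over all sets of at most $(N+1)t$ words whose forms have no common zero, plus $\sum_wb_v(G,w)$. There are at most $C^j$ summands, so $\sum_vc_v\leq C^j$. By (\ref{eq:functorial}), the set $W=\{w:\lambda_{G,v}(w\cdot y)>c_v\}$ cannot contain such a subset $W_0$. Hence $\nu_j(W)\leq e^{-\kappa j/2}$.
\end{proof}

One can bound $h_Y$ by finding a hypersurface of low degree through $Y$. This idea, going back to Garc\'ia-Fritz and Pasten, was applied to the preimages of $Y$ in \cite{Mat4}. For a single endomorphism of $\PP^N$ it saves nothing. In our setting, however, one hypersurface can pass through $m$ different preimages at the cost of only a factor $\sqrt m$ in its degree.

\begin{lemma}\label{lem:gcd}
Let $N\geq2$, let $G_1,G_2$ be coprime forms over $K$ of the same degree $a\geq1$, and put $h_{12}=\sum_v\min\{\lambda_{G_1,v},\lambda_{G_2,v}\}$. There is $C_4=C_4(S,\nu_1)$ such that for all $j$ large in terms of $G_1,G_2$, and all $y\in\PP^N(K)$ lying on no hypersurface of complexity at most $C_4^j$,
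\[\EE_\nu\bigg[\frac{h_{12}(\gamma_j\cdot y)}{\deg(\gamma_j)}\bigg]\leq e^{-\kappa j/5}h(y)+C_4^j.\]
\end{lemma}

\begin{proof}
The words of length $j$ have at most $(j+1)^{\#S}$ different degrees. Fix one of them, say $\Delta$. Let $X_v(w)=\min_l\lambda_{G_l,v}(w\cdot y)$ if $\deg(w)=\Delta$, and $X_v(w)=0$ otherwise. Take $c_v$ from Lemma \ref{lem:tail} for $G_1$, let $m=\lfloor e^{\kappa j/2}\rfloor$, and let $w_1,\dots,w_m$ be independent random words of length $j$.

For $t\geq c_v$, the probability $p$ that $X_v>t$ is at most $1/m$. Hence the probability that $\max_iX_v(w_i)>t$ is $1-(1-p)^m\geq mp/2$. Integrating in $t$ gives
\begin{equation}\label{eq:max}
\EE[X_v]\leq c_v+\frac2m\,\EE\Big[\max_{i\leq m}X_v(w_i)\Big].
\end{equation}

Now fix $w_1,\dots,w_m$ and discard those whose degree is not $\Delta$; we may assume that some remain. Since $w_i$ is finite, the forms $G_1\circ\tilde w_i$ and $G_2\circ\tilde w_i$ are coprime. The quotient by the ideal they generate has Hilbert series $(1-T^{a\Delta})^2/(1-T)^{N+1}$, so it has dimension at most $(a\Delta)^2\binom{D+N-2}{N-2}$ in degree $D$. For $D=\lceil Na\Delta\sqrt m\,\rceil$, we have
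\[m(a\Delta)^2\binom{D+N-2}{N-2}<\binom{D+N}{N}.\]
Therefore there are a nonzero form $\Theta$ of degree $D$ and forms $U_{i,l}$ over $K$ with
\begin{equation}\label{eq:aux}
\Theta=U_{i,1}\,(G_1\circ\tilde w_i)+U_{i,2}\,(G_2\circ\tilde w_i)\qquad\text{for all }i.
\end{equation}
This is a homogeneous linear system of size at most $C^j$ in the coefficients of $\Theta$ and the $U_{i,l}$. By (\ref{eq:lifts}), its matrix has height at most $C^j$. By Cramer's rule, its solution space has a basis of vectors of projective height at most $C^j$, and one of these has $\Theta\neq0$. We use that solution. Then $\Theta$ has degree and height at most $C^j$, so $\Theta(y)\neq0$ if $C_4$ is large enough.

Evaluating (\ref{eq:aux}) at $y$ gives
\[\max_iX_v(w_i)\leq\lambda_{\Theta,v}(y)+n_v\log\frac{2^{\epsilon_v}\max_{i,l}\|U_{i,l}\|_v\|G_l\|_v\|\tilde w_i\|_v^a}{\|\Theta\|_v}.\]
Summing over $v$, we get $\sum_v\max_iX_v(w_i)\leq Dh(y)+C^j$. Together with (\ref{eq:max}), this yields
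\[\frac1\Delta\sum_v\EE[X_v]\leq\frac{4Na}{\sqrt m}\,h(y)+C^j.\]
The lemma follows by summing over $\Delta$.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:main})]
There are only countably many choices of $K$, $P$, $Y$ and $v$, so we may fix them. Write $x_n=\gamma_n\cdot P$, and let $G$ be a nonconstant form in the ideal of $Y$.

By Lemma \ref{lem:growth} and the Borel--Cantelli lemma, almost surely $h(x_n)\to\infty$. Then $\hat h_\gamma(P)>0$ and $h(x_n)\asymp\deg(\gamma_n)$ by (\ref{eq:basic}). Likewise, Proposition \ref{prop:escape} shows that almost surely $G(x_n)\neq0$ for all large $n$. This proves (a).

For (b), take $j=\lceil(4/\kappa)\log n\rceil$, condition on $\gamma_{n-j}$, and apply Lemma \ref{lem:tail} to $y=x_{n-j}$. We find that $\lambda_{G,v}(x_n)>C^j$ with probability at most $n^{-2}$. Since $\lambda_{Y,v}\leq\lambda_{G,v}+O(1)$, statement (b) holds almost surely for any $A>(4/\kappa)\log C$.

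For (c), we may assume that $Y$ is nonempty, so $N\geq2$. The ideal of $Y$ contains two coprime forms $G_1,G_2$ of the same degree, and then $h_Y\leq h_{12}+O(1)$. Let $j=\lfloor\tau n\rfloor$, where $\tau>0$ is so small that $C_4^j\leq\min\{e^{\kappa(n-j)},2^{(n-j)/2}\}$. Let $\Omega_n$ be the event that $x_{n-j}$ lies on no hypersurface of complexity at most $C_4^j$. By Proposition \ref{prop:escape}, almost surely $\Omega_n$ occurs for all large $n$. Since $h(x_{n-j})\ll_P\deg(\gamma_{n-j})$, conditioning on $\gamma_{n-j}$ and applying Lemma \ref{lem:gcd} gives
\[\EE_\nu\bigg[\mathbf 1_{\Omega_n}\frac{h_{12}(x_n)}{\deg(\gamma_n)}\bigg]\ll_Pe^{-\kappa j/5}+2^{-(n-j)/2}\ll e^{-2cn}\]
for some $c=c(S,\nu_1)>0$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $h_{12}(x_n)\leq e^{-cn}\deg(\gamma_n)$ for all large $n$. This gives (c) for any $\delta<\min\{1,c/\log\max_\phi\deg(\phi)\}$.
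\end{proof}

\begin{proof}[(Proof of Corollary \ref{cor:integral})]
On a set of $(D,T)$-integral points, we have $\sum_{v\in T}\lambda_{D,v}=\deg(D)h+O(1)$. By parts (a) and (b) of Theorem \ref{thm:main}, this fails at $\gamma_n\cdot P$ for all large $n$. In Example \ref{eg:coin}, part (b) for the coordinate hyperplanes at the real place gives $\log|a_i(n)|=h(\gamma_n\cdot P)+O(n^A)$. The second limit is part (c) for the intersection of two coordinate hyperplanes.
\end{proof}

\section{Primitive prime divisors in random orbits}\label{sec:zsig}

We now assume the hypotheses of Theorem \ref{thm:zsig}; a height gap is no longer required. As in \cite{GNT,HH}, a prime dividing two terms of an orbit divides either an early term or the image of $0$ under a short word. The role of the $abc$-conjecture in those papers is to prevent these primes from occurring to enormous powers. We show instead that such powers are improbable.

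Let $\lambda_v(x)=n_v\log^+|1/x|_v$ be the local height attached to $0$, so that $\sum_v\lambda_v(x)=h(x)$ for $x\neq0$. By (\ref{eq:basic}), any point that some word sends to $0$ has height at most $2C_S$.

We use the equidistribution theorem for small points \cite{BR,CL,FRL} in the following form. Suppose that two nonnegative heights on $\PP^1(\Qbar)$ come from continuous semipositive adelic metrics on $\mathcal O(1)$, and that both tend to zero along one sequence of distinct points. Then their curvature measures agree at every place. Consequently the metrics differ by constants, and the heights are equal. Each $\hat h_\gamma$ is such a height, with metrics given by the Green functions of \cite[\S6]{Kawaguchi} and \cite[\S4]{HH}.

\begin{lemma}\label{lem:branch}
There are an integer $\ell$ and a finite set $\mathcal B\subset\PP^1(\Qbar)$ such that if two words of length at least $\ell$, with different first terms, both send $\alpha$ to $0$, then $\alpha\in\mathcal B$.
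\end{lemma}

\begin{proof}
Otherwise there are distinct points $\alpha_i$, and words $w_i,w_i'$ of length at least $i$ with different first terms, such that $w_i\cdot\alpha_i=w_i'\cdot\alpha_i=0$. Passing to a subsequence, we may assume that $w_i$ and $w_i'$ converge termwise to sequences $\gamma$ and $\gamma'$. For fixed $m$ and large $i$, some word sends $\gamma_m\cdot\alpha_i$ to $0$, so $\hat h_\gamma(\alpha_i)\leq3C_S2^{-m}$. Thus $\hat h_\gamma(\alpha_i)\to0$, and likewise $\hat h_{\gamma'}(\alpha_i)\to0$. Then $\hat h_\gamma=\hat h_{\gamma'}$, although $\gamma$ and $\gamma'$ have different first terms. This contradicts separation.
\end{proof}

Fix a small $\epsilon>0$. In what follows, the constants in $O(\epsilon)$ depend only on $(S,\nu_1)$. We call $w\in\Phi_{S,j}$ \emph{typical} if
\[|\log\deg(w)-\chi j|\leq\epsilon j,\qquad|\log\nu_j(w)+Hj|\leq\epsilon j,\]
and no final segment of $w$ of length at least $\epsilon j$ sends a point of $\mathcal B$ to $0$. There are at most $e^{(H+\epsilon)j}$ typical words of length $j$.

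The probability that $\gamma_j$ is not typical decays exponentially in $j$. For the first two conditions, this is Hoeffding's inequality. For the third, let $\mathcal F$ consist of $0$ and the points of $\PP^1(K(\mathcal B))$ that some word sends to $0$. This set is finite by Northcott's theorem, and an orbit that leaves it never returns. From each point of $\mathcal F$, some word leads out of $\mathcal F$: go to $0$, and then apply any map in $S$. Here we use that no nonempty word fixes $0$. Hence $\nu(\gamma_i\cdot\alpha=0)$ decays exponentially in $i$ for each $\alpha\in\mathcal B$, as required.

The following is a sharper form of Lemma \ref{lem:tail} for typical words.

\begin{lemma}\label{lem:sharptail}
For all large $j$, there are $c_v(j)\geq0$ with
\[\max_vc_v(j)\leq e^{(2\chi+O(\epsilon))j}\qquad\text{and}\qquad\sum_vc_v(j)\leq e^{(2\chi+2H+O(\epsilon))j}\]
such that, for all $y\in\PP^1(K)$ and $v\in M_K$,
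\[\nu\big(\gamma_j\text{ is typical and }\lambda_v(\gamma_j\cdot y)>c_v(j)\big)\leq e^{(-H+O(\epsilon))j}.\]
\end{lemma}

\begin{proof}
Let $w,w'\in\Phi_{S,j}$ be typical. If they have no common zero, then Lemma \ref{lem:null} and (\ref{eq:functorial}) give $c_v(w,w')\geq0$, independent of $y$, such that
\[\min\{\lambda_v(w\cdot y),\lambda_v(w'\cdot y)\}\leq c_v(w,w')\qquad\text{and}\qquad\sum_vc_v(w,w')\ll e^{2(\chi+\epsilon)j}.\]
Let $c_v(j)$ be the maximum of $c_v(w,w')$ over these pairs, or $0$ if there are none. Both bounds on $c_v(j)$ follow, and any two typical words with $\lambda_v(w\cdot y)>c_v(j)$ have a common zero.

Suppose that distinct typical words have a common zero $\alpha$, and that their longest common initial segment $u$ has length $i$. If $j-i\geq\epsilon j\geq\ell$, then $u\cdot\alpha\in\mathcal B$ by Lemma \ref{lem:branch}. A final segment of length $j-i$ sends this point to $0$, contradicting typicality. So the two words differ only in their last $\epsilon j$ positions. The event in the lemma therefore involves at most $(\#S)^{\epsilon j}$ words, each of probability at most $e^{-(H-\epsilon)j}$.
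\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:zsig})]
We may fix $P$. Write $x_n=\gamma_n\cdot P$ and $j_0=\lceil\sqrt n\,\rceil$. Let $\Omega_n$ be the event that $x_1,\dots,x_n$ are nonzero and every segment of $\gamma_n$ of length at least $j_0$ is typical. By the Borel--Cantelli lemma, for almost every $\gamma$ with $0\notin\Orb_\gamma(P)$, the event $\Omega_n$ occurs for all large $n$. Put
\[\sigma=\frac12+\frac\chi H,\]
so that $1/2<\sigma<1$ by condition (2).

We first bound the contribution to $h(x_n)$ of a set $T$ of at most $t$ places, where $t\geq1$ and $T$ depends only on the first $n-J$ terms of $\gamma$, for some $j_0\leq J\leq n$. On $\Omega_n$, we have
\[\lambda_v(x_n)\leq c_v(j_0)+\sum_{j=j_0}^{J-1}c_v(j+1)\,\mathbf 1_{\{\lambda_v(x_n)>c_v(j)\}}+h(x_n)\,\mathbf 1_{\{\lambda_v(x_n)>c_v(J)\}}.\]
To see this, consider the least $j\in[j_0,J]$ with $\lambda_v(x_n)\leq c_v(j)$, if there is one. Also $h(x_n)\ll e^{(\chi+\epsilon)n}$ on $\Omega_n$. For $j\leq J$, the last $j$ terms of $\gamma_n$ are independent of $T$ and $x_{n-j}$, so Lemma \ref{lem:sharptail} bounds the probability of each event above. Moreover,
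\[\sum_{v\in T}c_v(j+1)\leq e^{O(\epsilon n)}e^{2\chi j}\min\{t,e^{2Hj}\}\leq e^{O(\epsilon n)}\,t^\sigma e^{Hj},\]
since $\min\{a,b\}\leq a^\sigma b^{1-\sigma}$ and $2H(1-\sigma)=H-2\chi$. Hence, for large $n$,
\begin{equation}\label{eq:oldprimes}
\EE_\nu\Big[\mathbf 1_{\Omega_n}\sum_{v\in T}\lambda_v(x_n)\Big]\leq e^{O(\epsilon n)}\big(t^\sigma+t\,e^{\chi n-HJ}\big).
\end{equation}

Now choose $\tau$, independently of $\epsilon$, so that
\begin{equation}\label{eq:tau}
\chi<(\chi+H)\tau<\chi/\sigma.
\end{equation}
Note that $\chi/\sigma<2\chi<H$, and in particular $\tau<1$. We apply (\ref{eq:oldprimes}) to two sets of places.

Let $T_1$ consist of the archimedean places, the places of bad reduction for some map in $S$, and the finite places with $v(x_m)>0$ for some $1\leq m\leq n-\lfloor\tau n\rfloor$. If one of these $x_m$ is zero, or if $\gamma_{n-\lfloor\tau n\rfloor}$ is not typical, then $\Omega_n$ fails and we take $T_1$ to be empty. A nonzero $x$ has $O_K(h(x))$ prime divisors, so we can apply (\ref{eq:oldprimes}) with
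\[t=e^{(\chi(1-\tau)+O(\epsilon))n}\qquad\text{and}\qquad J=\lfloor\tau n\rfloor.\]
The first inequality in (\ref{eq:tau}) says that $\chi(1-\tau)<H\tau$.

Let $T_2$ consist of the finite places with $v(w\cdot0)>0$ for some nonempty word $w$ of length at most $\tau n$ that is typical or shorter than $j_0$. This set is not random. Since $w\cdot0\neq0$ and $h(w\cdot0)\ll\deg(w)$, we can apply (\ref{eq:oldprimes}) with
\[t=e^{((\chi+H)\tau+O(\epsilon))n}\qquad\text{and}\qquad J=n.\]
The second inequality in (\ref{eq:tau}) gives $\sigma(\chi+H)\tau<\chi$ and $(\chi+H)\tau<H$.

In both cases, the right side of (\ref{eq:oldprimes}) is $O(e^{(\chi-3c+O(\epsilon))n})$ for some $c>0$ independent of $\epsilon$. We take $\epsilon$ small in terms of $c$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $\gamma$ with $0\notin\Orb_\gamma(P)$ we have
\[\sum_{v\in T_1\cup T_2}\lambda_v(x_n)\leq e^{(\chi-c)n}\qquad\text{for all large }n.\]
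If $\Orb_\gamma(P)$ is infinite, then $\hat h_\gamma(P)>0$ by \cite[Remark 2.3]{HH}, and so $h(x_n)\gg e^{(\chi-\epsilon)n}$. Hence, for all large $n$, there is a finite place $v\notin T_1\cup T_2$ with $v(x_n)>0$.

It remains to check that $v$ is primitive. Suppose that $v(x_m)>0$ for some $1\leq m<n$. Since $v\notin T_1$, the word $w=(\theta_{m+1},\dots,\theta_n)$ has length less than $\tau n$ and has good reduction at $v$. Therefore
\[w\cdot0\equiv w\cdot x_m=x_n\equiv0\pmod v.\]
On $\Omega_n$, this word is typical or shorter than $j_0$. So $v\in T_2$, a contradiction.
\end{proof}

\begin{remark}\label{rem:separated}
We verify the examples of separated sets given in the introduction. Suppose that $\hat h_\gamma=\hat h_{\gamma'}$, where $\gamma$ and $\gamma'$ begin with $\phi$ and $\psi$.

First let $S$ consist of polynomials of the form $x^d+O(x^{d-2})$. Preimages of roots of unity under $\gamma_n$ provide a sequence of distinct points of height tending to zero. By equidistribution, the archimedean Green functions of $\gamma$ and $\gamma'$ differ by a constant. Near infinity, they equal $d^{-1}\log|\phi(x)|+O(|x|^{-2d})$ and $d^{-1}\log|\psi(x)|+O(|x|^{-2d})$, which forces $\phi=\psi$.

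Now let $S$ consist of quadratic rational maps, and let $\iota_\phi$ be the involution exchanging the points in the fibers of $\phi$. By (\ref{eq:basic}), the common height is invariant under $\iota_\phi$ and $\iota_\psi$, so $\iota_\phi\iota_\psi$ has finite order by Northcott's theorem. Hence $S$ is separated whenever $\iota_\phi\iota_\psi$ has infinite order for all $\phi\neq\psi$ in $S$. Torsion in $\mathrm{PGL}_2(K)$ has bounded order, so this holds for all tuples over $K$ outside a proper Zariski closed set.
\end{remark}

\end{document}
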